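\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mbr}{\mathbb{R}}
\newcommand{\mbq}{\mathbb{Q}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mro}{\operatorname{O}}
\newcommand{\mrso}{\operatorname{SO}}
\newcommand{\mrgl}{\operatorname{GL}}
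\newcommand{\mrpgl}{\operatorname{PGL}}
\newcommand{\mrim}{\operatorname{Im}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Compact quotients of quadrics]{Compact quotients of quadrics over a non-archimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-archimedean local field of characteristic different from $2$, and let $X$ be the affine quadric $Q=c$ in a non-degenerate quadratic space $(V,Q)$ over $K$. The space form problem asks whether a discrete subgroup of $\mro(V)$ can act properly and cocompactly on $X$. We solve it for finite extensions of $\mbq_2$, with the exception of one family of quadrics whose dimension is $3$ modulo $4$. For every $K$, we prove that the answer is negative when $Q$ is split of odd Witt index at least $3$, and we show that the existence of a conformal cocompact group is equivalent to an explicit condition on spreads of quadrics over the residue field. In particular, anti-de Sitter spaces of dimension $4$ and $6$ have conformal compact quotients exactly when the residual characteristic is $2$.
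\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be a local field of characteristic different from $2$, let $(V,Q)$ be a non-degenerate quadratic space over $K$ of Witt index $r$, and let $c\in K^\times$. The group $G=\mro(V)$ acts transitively on the quadric
$$X=\{v\in V\mid Q(v)=c\},$$
and $X/\{\pm1\}$ is a symmetric space of $G$. We say that a subgroup $\Gamma$ of $G$ acts \emph{properly} if every compact subset of $X$ meets its translate by $\gamma$ for only finitely many $\gamma\in\Gamma$. Such a group is discrete. If moreover $\Gamma\backslash X$ is compact, we call it a \emph{compact quotient} of $X$. The \emph{space form problem} is to decide which $X$ have a compact quotient. We always assume $r\geq2$, so that the stabilizers of $G$ on $X$ are non-compact and no lattice of $G$ acts properly.

For $K=\mbr$, this is the existence problem for compact complete pseudo-Riemannian manifolds of constant non-zero curvature, which goes back to Calabi--Markus \cite{CM} and Kulkarni \cite{Kul}. Kobayashi conjectures that the pseudo-hyperbolic space $\mathbf H^{a,b}$, $a,b\geq1$, has a compact quotient only if $(a,b)$ is $(2l,1)$, $(4l,3)$ or $(8,7)$ (\emph{cf.} \cite{KY}). For instance, the Gauss--Bonnet formula rules out the anti-de Sitter spaces of even dimension. Recently, Kassel--Tholozan \cite{KT} proved that all compact quotients are sharp, Kassel--Morita--Tholozan \cite{KMT} obtained strong divisibility conditions from the homotopy theory of sphere bundles, and Li--Riestenberg \cite{LR} excluded $\mathbf H^{4,2}$ by means of maximal submanifolds and $G_2$-structures.

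Less is known over non-archimedean fields. Benoist \cite{Ben} established a properness criterion over any local field, together with an obstruction which, at least in characteristic zero, applies to hyperbolic forms of odd Witt index. Kassel \cite{Kas10} described the compact quotients of the three-dimensional quadric $\mathrm{SL}_2(K)$ by finitely generated torsion-free groups, and studied deformations of proper actions in \cite{Kas12}. As she points out in \cite{Kas10}, arguments of cohomological dimension are not suited to this setting. The other topological tools mentioned above are also unavailable, since $X$ is totally disconnected.

\subsection{The space form problem over a dyadic field}

From now on $K$ is non-archimedean, with residue field $\bk$ of characteristic $p$ and cardinality $q$. Let $V_0$ be the anisotropic kernel of $V$ and let $d=\dim V_0$, so that $\dim X=2r+d-1$. Because of the Calabi--Markus phenomenon (\emph{cf.} Lemma \ref{lemmaCM}), a compact quotient can exist only under the following condition.

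\begin{assumption}\label{assumpc}
The space $V_0$ does not represent $c$.
\end{assumption}

This forces $d\leq3$. If $d=2$, then $V_0$ is similar to the norm form of a quadratic extension of $K$, and we call $V_0$ \emph{ramified} or \emph{unramified} accordingly.

\begin{theorem}\label{thmdyadic}
Let $K$ be a finite extension of $\mbq_2$. Under Assumption \ref{assumpc}, the quadric $X$ has
$$\begin{cases}
\text{a compact quotient}&\text{if $r$ is even};\\
\text{a compact quotient}&\text{if $r$ is odd and $d=3$};\\
\text{a compact quotient}&\text{if $r$ is odd, $d=2$ and $V_0$ is ramified};\\
\text{no compact quotient}&\text{if $r$ is odd and $d\leq1$}.
\end{cases}$$
In the first three cases, $\Gamma$ can be chosen free of finite rank.
\end{theorem}

One family is missing from this list, namely $r$ odd and $V_0$ binary and unramified. For it we only have a partial result, see \S\ref{subsectionexceptional}. These quadrics have dimension $3$ modulo $4$, so the answer is complete in all other dimensions.

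\begin{corollary}
Let $K$ be a finite extension of $\mbq_2$ and suppose that $\dim X\not\equiv3\pmod 4$. Then $X$ has a compact quotient if and only if $V_0$ does not represent $c$, and either $r$ is even or $d=3$.
\end{corollary}

When $r=2$ and Assumption \ref{assumpc} holds, the tangent spaces of $X$ have Witt index one, and we call $X$ an \emph{anti-de Sitter space}. Its dimension is $3$, $4$, $5$ or $6$. By Theorem \ref{thmdyadic}, every dyadic anti-de Sitter space has a compact quotient. So the Gauss--Bonnet obstruction has no dyadic counterpart, whereas the analogues of $\mathbf H^{4,2}$, given by $r=3$ and $d=1$, remain obstructed.

\subsection{Main general results}

Theorem \ref{thmdyadic} is deduced from two results that hold in any residual characteristic. The first one is an obstruction.

\begin{theorem}\label{thmobstruction}
If $r\geq3$ is odd and $d\leq1$, then $X$ has no compact quotient.
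\end{theorem}

No hypothesis of finite generation is made on $\Gamma$. The case $d=0$ is the one considered by Benoist, and the new case is $d=1$. There his obstruction is empty, because the opposition involution of type $B_r$ is trivial.

Let us sketch the proof. We may assume that $V_0$ represents $1$, and we let $\Gamma$ act on the second quadric $Q=1$ as well. The orthogonal complement of a point $v$ of this quadric is hyperbolic of odd Witt index. Applying Benoist's sign argument to it, we find that the set of elements of $\Gamma$ which keep $v$ bounded grows at most linearly. Integration over $v$ turns this into an upper bound for the growth of $\Gamma$, and this bound is too small for the translates of a compact set to cover $X$.

To state the second result, fix a lattice in $V$. For $g\in G$, define $\lambda_1(g)\geq\lambda_2(g)\geq\cdots$ by the condition that the operator norm of $\bigwedge^ig$ is $q^{\lambda_1(g)+\dots+\lambda_i(g)}$. We call $\Gamma$, and also $\Gamma\backslash X$, \emph{conformal} if $\lambda_1-\lambda_r$ is bounded on $\Gamma$. This does not depend on the lattice.

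The space $V_0$ has two residue forms, which are anisotropic quadratic spaces over $\bk$ of dimensions $d_0$ and $d_1$ with $d_0+d_1=d$ (\emph{cf.} \S\ref{subsectionkernel}). Let $P(m,e)$ denote the orthogonal sum of $m$ hyperbolic planes and an anisotropic space of dimension $e$ over $\bk$. It is unique up to similarity. A \emph{spread} of $P(m,e)$ is a set of totally singular $m$-dimensional subspaces such that each non-zero singular vector lies in exactly one of them.

\begin{theorem}\label{thmconformal}
Under Assumption \ref{assumpc}, the quadric $X$ has a conformal compact quotient if and only if at least one of the following holds:
\begin{enumerate}
\item both $P(r,d_0)$ and $P(r,d_1)$ have a spread;
\item $d=0$, $r$ is even and $P(r/2,0)$ has a spread;
\item $d_0=d_1=1$.
\end{enumerate}
In these cases, $\Gamma$ can be chosen free of finite rank.
\end{theorem}

For the sufficiency, we build a tree of norms on $V$ such that, at each vertex, any isotropic vector becomes shorter along exactly one edge and longer along all the others. This is a local condition, which a spread provides, and it gives both properness and cocompactness. For the necessity, we show that the limit set of a conformal group is a spread of $V$ itself, and that it reduces to spreads over $\bk$ with respect to a suitable norm.

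The following consequence shows that the prime $2$ in Theorem \ref{thmdyadic} is essential, at least for conformal groups.

\begin{corollary}\label{corodd}
\begin{enumerate}
\item An anti-de Sitter space has a conformal compact quotient if and only if its dimension is odd or $p=2$.
\item If $d=1$ and Assumption \ref{assumpc} holds, then $X$ has a conformal compact quotient if and only if $r$ is even and $p=2$.
\item If $K=\mbq_p$, $d=0$ and $r=8$, then $X$ has a compact quotient.
\end{enumerate}
\end{corollary}

For odd $p$, we do not know whether a non-conformal compact quotient can exist in the cases excluded by Theorem \ref{thmconformal} but not by Theorem \ref{thmobstruction}. Note also that a negative answer to the space form problem for some even $r\geq6$, $d=0$ and odd $p$ would show that $P(r,0)$ has no spread. This is an open question in finite geometry, equivalent to the non-existence of Kerdock sets of that size (\emph{cf.} \cite{KSW}).

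\subsection{Structure}

Section \ref{sectionnorms} collects preliminaries on norms, their reductions and spreads. The two directions of Theorem \ref{thmconformal} are proved in Sections \ref{sectionconstruction} and \ref{sectionrigidity}. Section \ref{sectionobstruction}, which can be read independently of these two, contains the proof of Theorem \ref{thmobstruction}. In Section \ref{sectiondyadic} we deduce Theorem \ref{thmdyadic} and Corollary \ref{corodd}.

\section{Norms on a quadratic space and their reductions}\label{sectionnorms}

\subsection{Notation}

Let $\mfo$ be the ring of integers of $K$ and $\mfp=\varpi\mfo$ its maximal ideal, with $|\varpi|=q^{-1}$. All norms are ultrametric. Write $b(v,w)=Q(v+w)-Q(v)-Q(w)$, and let $\mcq$ be the set of non-zero isotropic vectors. A \emph{Lagrangian} is a totally isotropic subspace $\xi$ of dimension $r$. We have $\xi^\perp/\xi\cong V_0$. Hence $\xi'\cap\xi^\perp=\xi'\cap\xi$ for any Lagrangian $\xi'$, and Assumption \ref{assumpc} says that
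\begin{equation}\label{eqperp}
X\cap\xi^\perp=\emptyset\quad\text{for every Lagrangian }\xi.
\end{equation}
Any two Lagrangians $W,W^*$ with zero intersection give a Witt decomposition
$$V=W\oplus V_0\oplus W^*,\qquad Q(x,z,y)=\langle x,y\rangle+Q(z),$$
in which $\langle x,y\rangle=b(x,y)$ identifies $W^*$ with the dual of $W$. We write $(e_i)$ and $(f_i)$ for dual bases of $W$ and $W^*$. The next lemma is well known (\emph{cf.} \cite{CM}, \cite{Ben}).

\begin{lemma}\label{lemmaCM}
If $V_0$ represents $c$, then $X$ has no compact quotient.
\end{lemma}

\begin{proof}
Take $v_0\in X\cap V_0$. By the Cartan decomposition \cite{BT}, we have $G=DAD$, where $D=D^{-1}$ is compact and $A\subset\mrgl(W)$ is a maximal split torus. As $A$ fixes $v_0$, every translate of $Dv_0$ meets $Dv_0$. So a group acting properly is finite, while $X$ is not compact.
\end{proof}

\subsection{The anisotropic kernel}\label{subsectionkernel}

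For $z\in V_0$, put $|z|_0=|Q(z)|^{1/2}$. Then $|b(z,z')|\leq|z|_0|z'|_0$, since otherwise Hensel's lemma would give an isotropic vector in the span of $z$ and $z'$. Thus $|\cdot|_0$ is a norm. The \emph{residue forms} of $V_0$ are the spaces
$$E_i=\{z\in V_0\mid Q(z)\in\mfp^i\}/\{z\in V_0\mid Q(z)\in\mfp^{i+1}\},\quad i=0,1,$$
equipped with the reduction of $\varpi^{-i}Q$. They are anisotropic over $\bk$. So their dimensions satisfy $d_i\leq2$, and $d_0+d_1=d$. All of this is valid for $p=2$.

\subsection{A line of norms}

Let $N$ be a norm on $W$ and $N^*$ the dual norm on $W^*$. By \cite{GI}, there are a basis $(e_i)$ and real numbers $a_i$ such that
$$N(x)=\max_i q^{a_i}|x_i|,\qquad N^*(y)=\max_i q^{-a_i}|y_i|.$$
The classes of the $a_i$ in $\mbr/\mbz$, counted with multiplicity, depend only on $N$ and are called its \emph{weights}. For $t\in\mbr$ and $v=(x,z,y)$, set
$$\|v\|_t=\max\big(q^{-t}N(x),\,|z|_0,\,q^tN^*(y)\big).$$
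Then $|Q(v)|\leq\|v\|_t^2$ and $|b(v,w)|\leq\|v\|_t\|w\|_t$. For $v\in\mcq$, we have $|z|_0^2\leq N(x)N^*(y)$, and we define
$$\tau(v)=\tfrac12\log_q\big(N(x)/N^*(y)\big)\in[-\infty,+\infty].$$
It follows that
\begin{equation}\label{eqslope}
\|v\|_t=\begin{cases}q^{-t}N(x)&\text{if }t\leq\tau(v);\\ q^tN^*(y)&\text{if }t\geq\tau(v).\end{cases}
\end{equation}
We abbreviate $\{v\in\mcq\mid\tau(v)>t\}$ to $\{\tau>t\}$, and similarly for other inequalities.

Let $\mcn$ be the unipotent radical of the stabilizer of $W^*$. Its elements $n=n(Z,M)$ are given by
$$n(x,z,y)=(x,\ z+Zx,\ y+Mx-Z^*z),$$
where $Z:W\to V_0$ and $M:W\to W^*$ are linear maps with $\langle x,Mx\rangle=-Q(Zx)$, and $\langle x,Z^*z\rangle=b(Zx,z)$. Each Lagrangian $\xi$ with $\xi\cap W^*=0$ is a graph over $W$, so it equals $n_\xi W$ for a unique $n_\xi\in\mcn$. Let $\mcn_t$ be the stabilizer of $\|\cdot\|_t$ in $\mcn$. Then
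\begin{equation}\label{eqNt}
n(Z,M)\in\mcn_t\iff N^*(Mx)\leq q^{-2t}N(x)\ \text{ for all }x\in W.
\end{equation}
Indeed, the inequality is clearly necessary. It implies $|Zx|_0\leq q^{-t}N(x)$ and $N^*(Z^*z)\leq q^{-t}|z|_0$. So $n$ does not increase the norm, and having determinant one it preserves the norm.

\subsection{Reduction of a balanced norm}\label{subsectionreduction}

\begin{definition}
Let $r=\ell m$. The norm $N$ is \emph{balanced of type $(\ell,m)$} if its weights are the elements of $\frac1\ell\mbz/\mbz$, each with multiplicity $m$.
\end{definition}

Suppose that $N$ is balanced of type $(\ell,m)$, and fix $t\in\frac1{2\ell}\mbz$. For $a\in\mbr$, consider the $\bk$-vector space
$$\ol V_a=\{v\mid\|v\|_t\leq q^a\}/\{v\mid\|v\|_t<q^a\}.$$
Using multiplication by $\varpi$, we let it depend only on $a\in\mbr/\mbz$. A vector of norm $q^a$ has \emph{degree} $a$, and its class in $\ol V_a$ is its \emph{leading term}. Each subspace $\xi$ of $V$ induces a subspace $\ol\xi_a$ of $\ol V_a$, and each isometry of $\|\cdot\|_t$ acts on $\ol V_a$. The spaces $\ol W_a$ and $\ol{W^*}_a$ have dimension $m$ if $a$ lies in
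$$\mca_t=(t+\tfrac1\ell\mbz)/\mbz=-\mca_t,$$
and are zero otherwise. The degree $a$ of a vector $v\in\mcq$ lies in $\mca_t$. Its leading term lies in $\ol W_a$ exactly when $\tau(v)>t$, and in $\ol{W^*}_a$ exactly when $\tau(v)<t$.

If $2a\neq0$ in $\mbr/\mbz$, then $\ol V_a=\ol W_a\oplus\ol{W^*}_a$. If $a=i/2\in\mca_t$ with $i\in\{0,1\}$, then the reduction of $\varpi^{2a}Q$ makes $\ol V_a=\ol W_a\oplus E_i\oplus\ol{W^*}_a$ a quadratic space of type $P(m,d_i)$.

\begin{lemma}\label{lemmaleading}
For $a\in\mca_t$, let $\mcp_a\subset\ol V_a$ be the set of leading terms of the vectors of degree $a$ in $\{\tau\geq t\}$.
\begin{enumerate}
\item If $2a\neq0$, then $\mcp_a$ consists of all vectors outside $\ol{W^*}_a$. If $2a=0$, it consists of all singular vectors outside $\ol{W^*}_a$.
\item The fibers of the projection $\mcp_a\to\ol W_a-\{0\}$ have cardinality
$$\nu_a=\begin{cases}q^m&\text{if }2a\neq0;\\ q^{m-1+d_i}&\text{if }a=i/2.\end{cases}$$
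\end{enumerate}
\end{lemma}

\begin{proof}
One inclusion in (1) is clear. For the other, lift a vector of the stated kind to $v=(x,z,y)$. Then $\|x\|_t=\|v\|_t=q^a$. Moreover $|Q(v)|<q^{2a}$, either because $q^{2a}\notin|K^\times|$ or because the leading term is singular. Choose $y'\in W^*$ with $\langle x,y'\rangle=Q(v)$ and $\|y'\|_t=q^{-a}|Q(v)|<q^a$. Then $v-y'$ is isotropic and has the same leading term as $v$. Statement (2) follows by counting.
\end{proof}

\subsection{Spreads of finite quadrics}

The quadrics of $P(m,0)$, $P(m,1)$ and $P(m,2)$ are usually denoted by $Q^+(2m-1,q)$, $Q(2m,q)$ and $Q^-(2m+1,q)$. For $m=1$, the singular lines form a spread. For larger $m$ we use the following known facts, see \cite{Dye}, \cite{Thas81} and \cite{Thas92}. The last one follows from \cite{CKW} by triality.

\begin{proposition}\label{propspreads}
Let $m\geq2$.
\begin{enumerate}
\item If $m$ is odd, then $P(m,0)$ has no spread.
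\item If $q$ is even, then $P(m,e)$ has a spread unless $e=0$ and $m$ is odd.
\item If $q$ is odd and $m$ is even, then $P(m,1)$ has no spread.
\item $P(2,0)$ and $P(2,2)$ have a spread for every $q$.
\item $P(4,0)$ has a spread if $q$ is prime.
\end{enumerate}
\end{proposition}

\section{Constructing compact quotients}\label{sectionconstruction}

In this section, we prove the sufficiency in Theorem \ref{thmconformal}. Assumption \ref{assumpc} is in force.

\subsection{A tree of norms}

The following criterion is a form of the Schottky construction. Over $\mbr$, the relation between cocompactness on $X$ and the position of the limit Lagrangians in the boundary quadric appears in \cite{GGKW}.

\begin{proposition}\label{proptree}
Let $\alpha,\beta$ be norms on $V$, let $0<\vartheta<1$, and let $\mcq=U\sqcup U'$. Suppose that
\begin{enumerate}
\item $\beta=\vartheta\alpha$ on $U$, and $\alpha=\vartheta\beta$ on $U'$;
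\item each of $U\cup\{0\}$ and $U'\cup\{0\}$ contains a Lagrangian;
\item there are finite families $(g_i)_{i\in I}$ and $(h_j)_{j\in J}$ in $G$, preserving $\alpha$ and $\beta$ respectively, with
$$\mcq=\bigsqcup_{i\in I}g_iU=\bigsqcup_{j\in J}h_jU'.$$
\end{enumerate}
Then $X$ has a compact quotient by a conformal free group of finite rank.
\end{proposition}

\begin{proof}
Consider the complete bipartite graph whose black vertices are the elements of $J$ and whose white vertices are the elements of $I$. Label the edge from $j$ to $i$ by $g_ih_j^{-1}$, and the opposite edge by the inverse. Fix a black base vertex. Let $\Gamma$ be the fundamental group and $\mathcal T$ the universal covering tree, with base vertex $s_0$. For a vertex $s$ of $\mathcal T$, let $\phi(s)$ be the product of the labels along the path from $s_0$ to $s$. We let $\gamma\in\Gamma$ act on $V$ through the homomorphism $\gamma\mapsto\phi(\gamma s_0)$, and we set
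$$\alpha_s=\begin{cases}\alpha\circ\phi(s)^{-1}&\text{if $s$ is black};\\ \beta\circ\phi(s)^{-1}&\text{if $s$ is white}.\end{cases}$$
Then $\alpha_{\gamma s}(v)=\alpha_s(\gamma^{-1}v)$.

Let $s,s'$ be adjacent vertices above $j$ and $i$, and put $\psi=\phi(s)g_i=\phi(s')h_j$. Then $\alpha_s=\alpha\circ\psi^{-1}$ and $\alpha_{s'}=\beta\circ\psi^{-1}$. Hence $\alpha_{s'}=\vartheta\alpha_s$ on $\phi(s)g_iU$, and $\alpha_s=\vartheta\alpha_{s'}$ on its complement $\phi(s')h_jU'$. Given $u\in\mcq$, orient each edge of $\mathcal T$ in the direction in which the norm of $u$ decreases. By (3),
\begin{equation}\label{eqoneedge}
\text{exactly one edge points away from each vertex of }\mathcal T.
\end{equation}

Let $\gamma\neq1$, and let $s_0,s_1,\dots,s_l=\gamma s_0$ be the geodesic in $\mathcal T$. By (2), there is a Lagrangian $\xi_\gamma$ such that the last edge points towards $s_l$ for all non-zero $u\in\xi_\gamma$. By \eqref{eqoneedge} and backward induction, so do all the edges of the geodesic. Therefore
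\begin{equation}\label{eqcontract}
\alpha(\gamma^{-1}u)=\vartheta^l\alpha(u),\quad u\in\xi_\gamma.
\end{equation}
Thus $\gamma$ expands an $r$-dimensional subspace by $\vartheta^{-l}$. It expands no isotropic vector by more than that, and $V$ has a basis of isotropic vectors. So $\lambda_1-\lambda_r$ is bounded on $\Gamma$.

We prove properness. Let $D\subset X$ be compact, and suppose that for infinitely many $\gamma$ there is $v_\gamma\in D$ with $\gamma^{-1}v_\gamma\in D$. By \eqref{eqcontract}, there is a constant $C$ with
$$|b(v_\gamma,u)|=|b(\gamma^{-1}v_\gamma,\gamma^{-1}u)|\leq C\vartheta^l\alpha(u),\quad u\in\xi_\gamma.$$
Along a subsequence, $l\to\infty$ and $(v_\gamma,\xi_\gamma)$ converges to a pair $(v,\xi)$ with $v\in X\cap\xi^\perp$. This contradicts \eqref{eqperp}. So $\Gamma$ acts properly. As it is torsion-free, it embeds in $G$.

Finally we prove cocompactness. Let $u\in\mcq$. Following the oriented edges, we find vertices $s$ with $\alpha_s(u)$ arbitrarily small. Since $\Gamma$ has finitely many orbits of vertices, there is $\gamma$ with $\alpha(\gamma^{-1}u)<\alpha(u)/2$. The lines $Kv$ for which such a $\gamma$ exists form an open subset of the compact space $\mathbb P(V)$, containing the zero set of $|Q|/\alpha^2$. So this subset contains all lines on which $|Q|\leq\delta\alpha^2$, for some $\delta>0$. Hence every $v\in X$ with $\alpha(v)^2\geq|c|/\delta$ has a translate of less than half its norm, and every orbit meets the compact set $\{v\in X\mid\alpha(v)^2\leq|c|/\delta\}$.
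\end{proof}

\subsection{Lifting spreads}

\begin{lemma}\label{lemmalift}
Let $N$ be balanced of type $(\ell,m)$ and let $t\in\frac1{2\ell}\mbz$. Suppose that $\nu_a$ has the same value $\nu$ for all $a\in\mca_t$, and that $P(m,d_i)$ has a spread whenever $i/2\in\mca_t$. Then there are $n_1,\dots,n_\nu\in\mcn_t$ such that
$$\{\tau\geq t\}=\bigsqcup_{h=1}^\nu n_h\{\tau>t\}.$$
\end{lemma}

\begin{proof}
For $n\in\mcn_t$, the set $n\{\tau>t\}$ consists of the isotropic vectors whose leading term lies in one of the spaces $n\ol W_a$. So we need the sets $n_h\ol W_a-\{0\}$ to form a partition of $\mcp_a$, for every $a\in\mca_t$. For each set $\{a,-a\}$, we construct $\nu$ elements of $\mcn_t$ which achieve this in degrees $\pm a$ and act trivially in the other degrees. We may then take for $n_h$ the product of the $h$-th elements of these lists. Let $W_a$ be the span of those $e_i$ that have degree $a$.

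Suppose that $2a\neq0$. After rescaling, $W_a$ and $W_{-a}$ have bases $(e_i)_{i\leq m}$ and $(e_i')_{i\leq m}$ of norms $q^a$ and $q^{-a}$. The dual vectors $f_i$ and $f_i'$ have norms $q^{-a}$ and $q^a$. For $B\in\mathrm M_m(\mfo)$, put
$$Me_i=\sum_jB_{ji}f_j',\qquad Me_j'=-\sum_iB_{ji}f_i,$$
and let $M$ vanish on the other basis vectors. Then $n(0,M)$ lies in $\mcn_t$. It maps $\ol W_a$ and $\ol W_{-a}$ to the graphs of $\ol B$ and $-{}^t\ol B$, and acts trivially in the other degrees. It suffices to let $\ol B$ run over a subfield of $\mathrm M_m(\bk)$ with $q^m$ elements.

Suppose that $2a=0$. The orthogonal group of $\ol V_a$ is transitive on maximal totally singular subspaces, so $\ol V_a$ has a spread containing $\ol{W^*}_a$. The other members of this spread partition $\mcp_a$ and are graphs of maps $(\ol Z,\ol M)$ on $\ol W_a$, so there are $\nu_a$ of them. Take a basis of $W_a$ of norm $q^a$ as above, and lift $\ol Z$ to a map $Z:W_a\to V_0$ that does not increase norms. The quadratic form $-\varpi^{2a}Q(Zx)$ has coefficients in $\mfo$, and its reduction is the restriction to the diagonal of the bilinear form defined by $\ol M$. Lift the entries of this bilinear form below the diagonal arbitrarily. The remaining entries of $\varpi^{2a}\langle x,Mx'\rangle$ are then determined by the equation $\langle x,Mx\rangle=-Q(Zx)$, and they lie in $\mfo$ and lift the given ones. Extending $Z$ and this bilinear form by zero, we get $n(Z,M)\in\mcn_t$ mapping $\ol W_a$ to the chosen graph. Both $W_a$ and the image of $Z^*$ contain only vectors of degree $a$, so $n(Z,M)$ acts trivially in the other degrees.
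\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thmconformal}]
Choose $N$ balanced of type $(1,r)$, $(2,r/2)$ or $(r,1)$ in case (1), (2) or (3) respectively. The hypotheses of Lemma \ref{lemmalift} hold for $t=0$ and $t=1/(2\ell)$:
\begin{itemize}
\item in case (1), $\mca_0=\{0\}$ and $\mca_{1/2}=\{1/2\}$;
\item in case (2), $\mca_0=\{0,1/2\}$ with $d_0=d_1=0$, and $\mca_{1/4}=\{\pm1/4\}$;
\item in case (3), $m=1$ and all $\nu_a$ equal $q$.
\end{itemize}
For these $t$, the norms $q^{-2t}N$ and $N^*$ have the same weights, so there is an isometry $M$ between them. The element $w_t(x,z,y)=({}^tM^{-1}y,z,Mx)$ of $G$ preserves $\|\cdot\|_t$, and it exchanges $\{\tau>t\}$ and $\{\tau<t\}$. Together with Lemma \ref{lemmalift}, this shows that $\mcq$ is a finite disjoint union of translates of $\{\tau>t\}$ by elements of $G$ preserving $\|\cdot\|_t$, and likewise for $\{\tau<t\}$.

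All finite values of $\tau$ lie in $\frac1{2\ell}\mbz$. So by \eqref{eqslope}, Proposition \ref{proptree} applies to
$$\alpha=\|\cdot\|_0,\quad\beta=\|\cdot\|_{1/(2\ell)},\quad\vartheta=q^{-1/(2\ell)},\quad U=\{\tau>0\},\quad U'=\{\tau<1/(2\ell)\},$$
the two Lagrangians being $W$ and $W^*$.
\end{proof}

\section{Rigidity of conformal quotients}\label{sectionrigidity}

In this section, we prove the necessity in Theorem \ref{thmconformal}. We keep Assumption \ref{assumpc}, and we fix a conformal group $\Gamma$ acting properly and cocompactly on $X$.

\subsection{The limit semigroup}

We use rescaled limits of group elements, as in Gol'dsheid--Margulis \cite{GM}. Let $\mcs$ be the set of non-zero endomorphisms of $V$ of the form $\lim t_k\gamma_k$, where $\gamma_k\in\Gamma$, $t_k\in K$ and $t_k\to0$. The set $\mcs\cup\{0\}$ is closed, and it is stable under scalars, products and multiplication by $\Gamma$. It is also stable under the adjunction $T\mapsto T^*$ with respect to $b$, since $\gamma^*=\gamma^{-1}$.

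Each $T\in\mcs$ satisfies $Q\circ T=0$, and it has rank at least $r$ by conformality. So its image is a Lagrangian. Put $\Lambda=\{\mrim T\mid T\in\mcs\}$. Then $\ker T=(\mrim T^*)^\perp$ with $\mrim T^*\in\Lambda$.

\begin{lemma}\label{lemmalimitspread}
Every $u\in\mcq$ lies in exactly one member of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\xi=\mrim T$ and $\xi'=\mrim T'$. The rank of $T'^*T$ is $r-\dim(\xi\cap\xi')$, and it must be $0$ or $r$. So $\xi=\xi'$ or $\xi\cap\xi'=0$.

Given $u$, choose $u'\in\mcq$ with $b(u,u')=1$, and put $v_k=\varpi^{-k}u+c\varpi^ku'\in X$. Write $v_k=\gamma_kw_k$ with $w_k$ in a fixed compact subset of $X$. The norm of $\gamma_k$ tends to infinity. Passing to a subsequence, we have $w_k\to w\in X$ and $t_k\gamma_k\to T\in\mcs$ for suitable $t_k$. By \eqref{eqperp}, $Tw\neq0$. As $t_kv_k\to Tw$ and $Kv_k\to Ku$, we get $u\in\mrim T$.
\end{proof}

\begin{lemma}\label{lemmanofixed}
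No member of $\Lambda$ is stable under $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\eta\in\Lambda$ is stable, so that $T\eta\subset\eta$ for all $T\in\mcs$. Take $T=\lim t_k\gamma_k$ with $\mrim T\neq\eta$. Then $T\eta=0$, so $\ker T=\eta^\perp$ and $T$ is invertible on $V/\eta^\perp$. Fix a large $k$ and put $g=\gamma_k$. Its eigenvalues on $V/\eta^\perp$, $\eta^\perp/\eta$ and $\eta$ have absolute values $>1$, $=1$ and $<1$ respectively. The eigenvalues of the first kind define a $g$-stable Lagrangian $W$, and we use the Witt decomposition with $W^*=\eta$. Thus $g=(g_W,g_0)\in\mrgl(W)\times\mro(V_0)$. By conformality, the powers of $g_W$ are bounded in $\mrpgl(W)$.

Any $\gamma\in\Gamma$ lies in $(\mrgl(W)\times\mro(V_0))\ltimes\mcn$. Under conjugation by $g^l$ with $l\to+\infty$, its Levi component stays bounded and its component in $\mcn$ tends to $1$. By discreteness, two of the elements $g^l\gamma g^{-l}$ coincide. So $\gamma$ commutes with a positive power of $g$, and it stabilizes $W$. Hence every $T\in\mcs$ stabilizes both $W$ and $W^*$. It cannot kill both, so $\Lambda\subset\{W,W^*\}$. This contradicts Lemma \ref{lemmalimitspread} for the vector $e_1+f_2$.
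\end{proof}

For $\xi,\xi'\in\Lambda$, let $\mcs(\xi,\xi')$ be the set of $T\in\mcs$ with image $\xi$ and kernel $\xi'^\perp$.

\begin{lemma}\label{lemmaprojector}
The set $\mcs(\xi,\xi')$ is not empty. If $\xi\neq\xi'$, then its image in $\mrpgl(\xi)$ under restriction is a compact group. In particular, it then contains the projection onto $\xi$ along $\xi'^\perp$.
\end{lemma}

\begin{proof}
There are $T_1\in\mcs(\xi,\eta)$ and $T_2\in\mcs(\eta',\xi')$ for some $\eta,\eta'\in\Lambda$. By Lemma \ref{lemmanofixed}, there is $\gamma\in\Gamma$ with $\gamma\eta'\neq\eta$, and then $T_1\gamma T_2\in\mcs(\xi,\xi')$. If $\xi\neq\xi'$, then $V=\xi\oplus\xi'^\perp$, so $\mcs(\xi,\xi')$ is a semigroup acting invertibly on $\xi$. Since all elements of $\mcs$ have rank $r$, its image in $\mathbb P(\operatorname{End}V)$ is closed. Finally, a non-empty compact subsemigroup of a Hausdorff topological group is a subgroup.
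\end{proof}

\subsection{An adapted norm}

Choose the Witt decomposition so that $W,W^*\in\Lambda$. For distinct $\xi,\xi'\in\Lambda-\{W^*\}$, write $n_\xi^{-1}n_{\xi'}=n(Z_{\xi,\xi'},M_{\xi,\xi'})$.

\begin{proposition}\label{propadapted}
There is a norm $N$ on $W$ such that each $M_{\xi,\xi'}$ is a similarity from $N$ to $N^*$. Equivalently, $\tau$ has a constant value $t(\xi,\xi')$ on $n_\xi^{-1}\xi'-\{0\}$.
\end{proposition}

\begin{proof}
Let $\mcg\subset\mrpgl(W)$ be the compact group defined by $\mcs(W,W^*)$. Regard $\mcm=\mcs(W^*,W^*)$ as a set of isomorphisms $W\to W^*$. It is stable under transposition and under right multiplication by lifts of elements of $\mcg$. If $M,M'\in\mcm$ and $S\in\mcs(W,W)$, then $SM$ and $SM'$ define elements of $\mcg$, hence so does $M^{-1}M'$.

The homothety classes of norms on $W$ form the reduced Bruhat--Tits building of $\mrgl(W)$ \cite{GI}. The maps
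$$N\mapsto N\circ g\quad(g\in\mcg),\qquad N\mapsto N^*\circ M\quad(M\in\mcm)$$
are isometries of this building. By the previous paragraph they form a group, in which the maps of the first kind have index at most two. So its orbits are bounded, and it fixes the class of some $N$ by the Bruhat--Tits fixed point theorem \cite[\S3.2]{BT}. Every $M\in\mcm$ is then a similarity from $N$ to $N^*$.

It remains to check that $M_{\xi,\xi'}\in\mcm$. Let $\pi_\xi\in\mcs$ be the projection onto $\xi$ along $(W^*)^\perp$. It agrees with $n_\xi$ on $W$. Hence
$$\langle x,M_{\xi,\xi'}x'\rangle=b(n_\xi x,n_{\xi'}x')=b(x,\pi_\xi^*\pi_{\xi'}x'),\quad x,x'\in W,$$
and $\pi_\xi^*\pi_{\xi'}$ lies in $\mcm$ because $\xi\neq\xi'$.
\end{proof}

\begin{lemma}\label{lemmabalanced}
If $(r,d)\neq(2,0)$, then a multiple of $N$ is balanced.
\end{lemma}

\begin{proof}
Let $A$ be the multiset of weights $a_1,\dots,a_r$. A vector $v\in\mcq$ with $\tau(v)$ finite lies in some $\xi\in\Lambda-\{W,W^*\}$, and $M_{W,\xi}$ is an isometry from $q^{-2\tau(v)}N$ to $N^*$. So $A$ is invariant under $a\mapsto2\tau(v)-a$. Taking $v=e_i+f_j$, we see that $A$ is invariant under $a\mapsto a_i+a_j-a$ for $i\neq j$. If $d>0$, the same holds for $i=j$, by taking $v=e_i+z-Q(z)f_i$ with $0\neq z\in V_0$.

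As $r\geq3$ or $d>0$, each translation by $a_i-a_j$ is a product of two of these reflections. So the translations preserving $A$ act transitively on its support. Thus $A$ is a coset of a finite subgroup of $\mbr/\mbz$ with constant multiplicity, and rescaling $N$ moves this coset to the subgroup.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the necessity in Theorem \ref{thmconformal}]
If $(r,d)=(2,0)$, then (2) holds. Otherwise, we may assume that the norm of Proposition \ref{propadapted} is balanced of some type $(\ell,m)$. Fix $t\in\frac1{2\ell}\mbz$. The function $\tau$ is constant on each member of $\Lambda$. Let $\Lambda_t$ be the set of members on which $\tau\geq t$. By \eqref{eqNt}, we have $n_\xi\in\mcn_t$ for $\xi\in\Lambda_t$, so $\ol\xi_a=n_\xi\ol W_a$ is a graph over $\ol W_a$. By Lemma \ref{lemmalimitspread}, these graphs cover $\mcp_a$.

For distinct $\xi,\xi'\in\Lambda_t$ we have $t(\xi,\xi')\geq t$. Applying $n_\xi^{-1}$, we see that
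\begin{itemize}
\item if $t(\xi,\xi')>t$, then $\ol\xi_a=\ol{\xi'}_a$ for all $a\in\mca_t$;
\item if $t(\xi,\xi')=t$, then $\ol\xi_a\cap\ol{\xi'}_a=0$ for all $a\in\mca_t$.
\end{itemize}
So the distinct spaces $\ol\xi_a$ partition $\mcp_a$, and their number does not depend on $a$. By Lemma \ref{lemmaleading}, $\nu_a$ is constant on $\mca_t$. Moreover, if $a=i/2\in\mca_t$, then these spaces and $\ol{W^*}_a$ form a spread of $P(m,d_i)$. Since $i/2\in\mca_{i/2}$, both $P(m,d_0)$ and $P(m,d_1)$ have a spread.

If $\ell=1$, this is (1). If $\ell=2$, then $\mca_0=\{0,1/2\}$ gives $d_0=d_1$. As $d\leq3$, we get (2) or (3). If $\ell\geq3$, then $\mca_{i/2}$ contains both $i/2$ and $a=i/2+1/\ell$, and $2a\neq0$. Hence $q^{m-1+d_i}=q^m$ for $i=0,1$, which is (3).
\end{proof}

\section{An obstruction in odd Witt index}\label{sectionobstruction}

In this section, we prove Theorem \ref{thmobstruction}. Let $r\geq3$ be odd and $d\leq1$, and suppose that $\Gamma$ acts properly and cocompactly on $X$. We do not assume that $\Gamma$ is conformal. By Lemma \ref{lemmaCM}, Assumption \ref{assumpc} holds.

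\subsection{Setting}

Let $V^\sharp=K^r\oplus K\oplus K^r$, with the form $Q(x,z,y)=\sum x_iy_i+z^2$ and the supremum norm $\|\cdot\|$. If $d=1$, we rescale $Q$ and $c$ so that $V=V^\sharp$, and we replace $\Gamma$ by $\Gamma\cap\mrso(V)$. If $d=0$, we identify $V$ with the hyperplane $z=0$ and embed $\mro(V)$ in $\mrso(V^\sharp)$ by $g\mapsto g\oplus\det g$. In both cases, each $g\in\Gamma$ has a Cartan decomposition
$$g=\kappa a\kappa',\qquad a(x,z,y)=\big((\varpi^{-\lambda_i}x_i)_i,\ z,\ (\varpi^{\lambda_i}y_i)_i\big),$$
where $\lambda_i=\lambda_i(g)$, $\lambda_1\geq\dots\geq\lambda_r\geq0$, and $\kappa,\kappa'\in\mrso(V^\sharp)$ preserve $\|\cdot\|$ and $V$. We call $\kappa$ a \emph{left factor} of $g$. Put $\sigma(g)=\lambda_1+\dots+\lambda_r$. For $v\in V^\sharp$, we have
\begin{equation}\label{eqysmall}
\kappa^{-1}v=(x,z,y)\quad\text{with}\quad\|x\|\leq\|v\|,\quad|y_i|\leq q^{-\lambda_i}\|g^{-1}v\|.
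\end{equation}
Also, on $\bigwedge^rV^\sharp$ we have
\begin{equation}\label{eqrankone}
\textstyle\bigwedge^rg=P_g+P_g',\qquad\|P_g\|=q^{\sigma(g)},\quad\|P'_g\|\leq q^{\sigma(g)-\lambda_r(g)},
\end{equation}
where $P_g$ has rank one and image $\bigwedge^r\kappa W$.

Let $B_R$ be the closed ball of radius $R$ in $V$, and fix $R\geq\max(1,|c|)$ with $X\subset\Gamma B_R$. The letter $C$ denotes positive constants, which may change from line to line and depend only on $X$, $\Gamma$ and $R$.

\subsection{Sharpness}

Since $c$ does not lie in the closed set $Q(V_0)$, the number $|\langle x,y\rangle|=|c-Q(z)|$ is bounded below on $X$. So \eqref{eqysmall} gives a constant $C_0$ with
\begin{equation}\label{eqlambdar}
q^{\lambda_r(g)}\leq C_0\|v\|\,\|g^{-1}v\|,\quad v\in X,\ g\in\Gamma.
\end{equation}
The next lemma is the analogue, for our quadrics, of the sharpness theorem of Kassel--Tholozan \cite{KT}.

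\begin{lemma}\label{lemmasharp}
The group $\Gamma$ has a finite symmetric generating set $S$, containing $1$, whose word length satisfies $|\gamma|\leq\lambda_r(\gamma)+1$.
\end{lemma}

\begin{proof}
Fix an integer $l\geq1$ with $q^l>C_0R^2$. The set $F$ of $\gamma\in\Gamma$ for which $\gamma(X\cap B_R)$ meets $B_{q^lR}$ is finite. Let $\gamma\in\Gamma$ have left factor $\kappa$. For $0\leq s\leq\lambda_r(\gamma)$, the vector $v_s=\kappa(\varpi^{-s}e_r+c\varpi^sf_r)$ lies in $X$ and satisfies
$$\|v_s\|\leq q^sR,\qquad\|\gamma^{-1}v_s\|\leq q^{\lambda_r(\gamma)-s}R.$$
If $\lambda_r(\gamma)<l$, then $v_0$ shows that $\gamma^{-1}\in F$. Otherwise, take $s=\lambda_r(\gamma)-l$ and choose $\gamma'\in\Gamma$ with $\gamma'^{-1}v_s\in B_R$. Then $\gamma^{-1}\gamma'\in F$, and $\lambda_r(\gamma')<\lambda_r(\gamma)$ by \eqref{eqlambdar}. By induction, $S=F\cup F^{-1}$ has the required property.
\end{proof}

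We equip $\Gamma$ with the left-invariant word metric $\operatorname{dist}$ defined by $S$.

\subsection{Norms along a geodesic}

The following statement belongs to the theory of dominated splittings and Morse quasi-geodesics (\emph{cf.} \cite{BG}, \cite{KLP}). In the ultrametric case it has a short proof.

\begin{lemma}\label{lemmaadditive}
Let $g_0,\dots,g_m$ be a geodesic in $\Gamma$, and put $\sigma_{i,j}=\sigma(g_i^{-1}g_j)$. Then $\sigma_{0,m}\geq\sigma_{0,l}+\sigma_{l,m}-C$ for $0\leq l\leq m$.
\end{lemma}

\begin{proof}
Let $s,s'\in S$, acting on $\bigwedge^rV^\sharp$. By Lemma \ref{lemmasharp} and \eqref{eqrankone}, there is $m_0$ such that $\|sP'_gs'\|<\|sP_gs'\|$ whenever $|g|\geq m_0$, and then $q^{\sigma(sgs')}=\|sP_gs'\|$. As $P_g$ has rank one, $\|sP_gs'\|\,\|P_g\|=\|sP_g\|\,\|P_gs'\|$. Thus $\sigma(sgs')+\sigma(g)=\sigma(sg)+\sigma(gs')$ for $|g|\geq m_0$. Now
$$\sigma_{0,m}-\sigma_{0,l}-\sigma_{l,m}=\sum_{i=1}^l\sum_{j=l}^{m-1}\big(\sigma_{i-1,j+1}-\sigma_{i-1,j}-\sigma_{i,j+1}+\sigma_{i,j}\big).$$
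The terms with $j-i\geq m_0$ vanish. There are at most $m_0^2$ other terms, and they are bounded.
\end{proof}

\begin{lemma}\label{lemmaconvex}
There is $R_1\geq1$ with the following property. Let $v\in V^\sharp$ with $Q(v)=1$, and let $g_0,\dots,g_m$ be a geodesic with $\|g_0^{-1}v\|\leq1$ and $\|g_m^{-1}v\|\leq1$. Then $\|g_l^{-1}v\|\leq R_1$ for all $l$.
\end{lemma}

\begin{proof}
After a translation, we may assume that $g_l=1$. The claim is clear if $|g_0|$ or $|g_m|$ is bounded, so assume that both are large. Let $\kappa_0,\kappa_m$ be left factors of $g_0,g_m$, and put $\Delta=\det\big(b(\kappa_0e_i,\kappa_me_j)\big)_{i,j}$. This is the coefficient of $f_1\wedge\dots\wedge f_r$ in $\kappa_0^{-1}\kappa_m(e_1\wedge\dots\wedge e_r)$. So the product of the rank one parts of $\bigwedge^rg_0^{-1}$ and $\bigwedge^rg_m$ has norm $|\Delta|q^{\sigma(g_0)+\sigma(g_m)}$. The other three products have norm at most $q^{\sigma(g_0)+\sigma(g_m)-\min(\lambda_r(g_0),\lambda_r(g_m))}$. Lemma \ref{lemmaadditive} therefore gives $|\Delta|\geq C^{-1}$.

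Write $v=v'+v''$, with $v'\in\kappa_0W\oplus\kappa_mW$ and $v''$ in the orthogonal line. By \eqref{eqysmall}, all $b(v,\kappa_0e_i)$ and $b(v,\kappa_me_i)$ lie in $\mfo$, so $\|v'\|\leq C$ by Cramer's rule. The pairs $(\kappa_0,\kappa_m)$ with $|\Delta|\geq C^{-1}$ lie in a compact set on which the orthogonal line is anisotropic. Hence $\|v''\|^2\leq C|Q(v'')|=C|1-Q(v')|$ is bounded as well.
\end{proof}

\subsection{An antisymmetric sign}

We now use the parity of $r$. The sign defined below records the choice between the two families of Lagrangians in a hyperbolic space. Its antisymmetry reflects the opposition involution of type $D_r$, on which the obstruction of \cite{Ben} is based.

Let $Q(v)=1$ and $\|v\|,\|g^{-1}v\|\leq R_1$, with $g\in\Gamma$. In the notation of \eqref{eqysmall}, we have $|z^2-1|\leq R_1^2q^{-\lambda_r(g)}$. So if $|g|$ is large, there is a unique $\epsilon(g,v)\in\{\pm1\}$ with $|z-\epsilon(g,v)|<|2|$.

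\begin{lemma}\label{lemmasign}
There is $m_1\geq1$ such that the following holds when $|g|\geq m_1$.
\begin{enumerate}
\item The sign $\epsilon(g,v)$ does not depend on the left factor of $g$. Moreover $\epsilon(gs,v)=\epsilon(g,v)$ for every $s\in S$ with $\|(gs)^{-1}v\|\leq R_1$.
\item We have $\epsilon(g^{-1},g^{-1}v)=-\epsilon(g,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails along a sequence with $|g|\to\infty$, the first assertion being the case $s=1$. We may assume that $s$ is constant, that $v\to v_\infty$, and that the chosen left factors of $g$ and $gs$ tend to $\kappa$ and $\tilde\kappa$. By \eqref{eqrankone}, we may also assume that rescalings of $\bigwedge^rg$ tend to a rank one map $P$ with image $\bigwedge^r\kappa W$. Then $Ps$ has image $\bigwedge^r\tilde\kappa W$, so $\tilde\kappa^{-1}\kappa$ stabilizes $W$. Having determinant one, it acts trivially on the line $W^\perp/W$. By \eqref{eqysmall}, $\kappa^{-1}v_\infty\in W^\perp$. So $\kappa^{-1}v_\infty$ and $\tilde\kappa^{-1}v_\infty$ have the same coordinate $z$, a contradiction.

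For (2), let $w(x,z,y)=(y,-z,x)$. Its determinant is $(-1)^{r+1}=1$. If $g=\kappa a\kappa'$, then $g^{-1}=(\kappa'^{-1}w)a(w\kappa^{-1})$ is a Cartan decomposition. The vector $(\kappa'^{-1}w)^{-1}g^{-1}v=wa^{-1}\kappa^{-1}v$ has middle coordinate $-z$.
\end{proof}

\begin{proposition}\label{proppacking}
For every $m\geq0$, we have $\sum_{|\gamma|=m}q^{-\sigma(\gamma)}\leq C$.
\end{proposition}

\begin{proof}
We may assume that $m\geq m_1$. Let $v\in V^\sharp$ with $Q(v)=1$ and $\|v\|\leq1$. We claim that the set
$$\Sigma=\{\gamma\in\Gamma\mid|\gamma|=m,\ \|\gamma^{-1}v\|\leq1\}$$
has at most $C$ elements. For $g,g'\in\Gamma$ with $\|g^{-1}v\|,\|g'^{-1}v\|\leq R_1$ and $\operatorname{dist}(g,g')\geq m_1$, put $[g,g']=\epsilon(g^{-1}g',g^{-1}v)$. By Lemma \ref{lemmasign}, this symbol is antisymmetric. As long as it remains defined, it does not change when one of its arguments is replaced by a neighbor.

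Let $\gamma,\gamma'\in\Sigma$ with $\operatorname{dist}(\gamma,\gamma')>2m_1$, and let $1=g_0,\dots,g_m=\gamma$ be a geodesic. If $\operatorname{dist}(g_i,\gamma')<m_1$, then $i>m-m_1$ and $\operatorname{dist}(\gamma,\gamma')<2m_1$, which is excluded. So by Lemma \ref{lemmaconvex}, all $[g_i,\gamma']$ are defined, and $[1,\gamma']=[\gamma,\gamma']$. In the same way $[1,\gamma]=[\gamma',\gamma]$, whence $[1,\gamma]=-[1,\gamma']$. Thus $\Sigma$ is a union of two sets of diameter at most $2m_1$, which proves the claim.

Let $\Omega=\{v\in V^\sharp\mid\|v\|\leq1,\ Q(v)\in1+4\mfp\}$. The elements of $1+4\mfp$ are squares of units. So by the claim, each point of $\Omega$ lies in $\gamma\Omega$ for at most $C$ elements $\gamma$ of length $m$. On the other hand, if $\kappa$ is a left factor of $\gamma$, then
$$\Omega\cap\gamma\Omega\supset\kappa\{(x,z,y)\mid x_i\in4\mfp,\ z\in1+4\mfp,\ y_i\in\mfp^{\lambda_i(\gamma)}\},$$
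and this set has Haar measure $C^{-1}q^{-\sigma(\gamma)}$. Summing over $\gamma$ gives the result.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmobstruction}]
For large $m$, we estimate the Haar measure in $V$ of
$$Y_m=\{v\in B_{q^m}\mid Q(v)\in c(1+4\mfp)\}.$$
Choose $x_1$ with $|x_1|=q^m$, and choose all other coordinates except $y_1$ in $\mfp^{-m}$. The condition $v\in Y_m$ then says that $y_1$ lies in a ball of radius $|4c\varpi|q^{-m}$. Hence
$$\operatorname{vol}(Y_m)\geq C^{-1}q^{(2r+d-2)m}.$$

Each element of $Y_m$ is a unit multiple of a point of $X$. So $Y_m$ is covered by the sets $\gamma B_R$. If $\gamma B_R$ meets $Y_m$, then $|\gamma|\leq m+C$ by \eqref{eqlambdar} and Lemma \ref{lemmasharp}. For $v\in\gamma B_R\cap B_{q^m}$, the coordinates of $\kappa^{-1}v$ satisfy $|x_i|\leq q^m$, $|z|\leq R$ and $|y_i|\leq Rq^{-\lambda_i(\gamma)}$. By Proposition \ref{proppacking},
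$$\operatorname{vol}(Y_m)\leq Cq^{rm}\sum_{|\gamma|\leq m+C}q^{-\sigma(\gamma)}\leq Cmq^{rm}.$$
Since $2r+d-2>r$, the two estimates contradict each other as $m\to\infty$.
\end{proof}

\section{Compact quotients over a dyadic field}\label{sectiondyadic}

In this section, we combine the two general theorems with Proposition \ref{propspreads}. Assumption \ref{assumpc} is in force.

\subsection{Classification of the residue forms}\label{subsectionresidue}

Recall that $d_0,d_1\leq2$ and $d=d_0+d_1\leq3$. Both $d_0$ and $d_1$ are positive exactly when $V_0$ represents elements of both even and odd valuation. So, for any $p$ and up to order,
$$(d_0,d_1)=\begin{cases}(d,0)&\text{if }d\leq1;\\ (2,0)&\text{if $d=2$ and $V_0$ is unramified};\\ (1,1)&\text{if $d=2$ and $V_0$ is ramified};\\ (2,1)&\text{if }d=3.\end{cases}$$

\subsection{The exceptional case}\label{subsectionexceptional}

Let $r$ be odd and let $V_0$ be binary and unramified. One residue form is zero, and $P(r,0)$ has no spread. By Theorem \ref{thmconformal}, $X$ has no conformal compact quotient, whatever the value of $p$. Whether it has a non-conformal one is left open.

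\subsection{Summary}

\begin{proof}[Proof of Theorem \ref{thmdyadic}]
In the first three cases, either $r$ is even, or $d_0$ and $d_1$ are both positive by \S\ref{subsectionresidue}. As $q$ is even, Proposition \ref{propspreads}.(2) shows that condition (1) of Theorem \ref{thmconformal} holds. The last case is Theorem \ref{thmobstruction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corodd}]
If $d$ is odd, then only condition (1) of Theorem \ref{thmconformal} can hold, and it requires a spread of $P(r,1)$. If $d=1$, it also requires a spread of $P(r,0)$. So Proposition \ref{propspreads}.(1)--(3) gives statement (2), and statement (1) in even dimension. If $r=2$ and $d$ is even, then condition (3) holds, or else condition (1) holds by Proposition \ref{propspreads}.(4). This completes the proof of statement (1). Statement (3) follows from condition (2) and Proposition \ref{propspreads}.(5).
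\end{proof}

\begin{thebibliography}{GGKW17}

\bibitem[Ben96]{Ben} Y. Benoist, \emph{Actions propres sur les espaces homog\`enes r\'eductifs}, Ann. of Math. (2) \textbf{144} (1996), 315--347.

\bibitem[BG09]{BG} J. Bochi and N. Gourmelon, \emph{Some characterizations of domination}, Math. Z. \textbf{263} (2009), 221--231.

\bibitem[BT72]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[CM62]{CM} E. Calabi and L. Markus, \emph{Relativistic space forms}, Ann. of Math. (2) \textbf{75} (1962), 63--76.

\bibitem[CKW88]{CKW} J. H. Conway, P. B. Kleidman and R. A. Wilson, \emph{New families of ovoids in $O_8^+$}, Geom. Dedicata \textbf{26} (1988), 157--170.

\bibitem[Dye77]{Dye} R. H. Dye, \emph{Partitions and their stabilizers for line complexes and quadrics}, Ann. Mat. Pura Appl. (4) \textbf{114} (1977), 173--194.

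\bibitem[GI63]{GI} O. Goldman and N. Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem[GM89]{GM} I. Ya. Gol'dsheid and G. A. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys \textbf{44} (1989), no.~5, 11--71.

\bibitem[GGKW17]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Compactification of certain Clifford--Klein forms of reductive homogeneous spaces}, Michigan Math. J. \textbf{66} (2017), 49--84.

\bibitem[KLP18]{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem[Kas10]{Kas10} F. Kassel, \emph{Quotients compacts des groupes ultram\'etriques de rang un}, Ann. Inst. Fourier \textbf{60} (2010), 1741--1786.

\bibitem[Kas12]{Kas12} F. Kassel, \emph{Deformation of proper actions on reductive homogeneous spaces}, Math. Ann. \textbf{353} (2012), 599--632.

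\bibitem[KMT26]{KMT} F. Kassel, Y. Morita and N. Tholozan, \emph{Compact quotients of homogeneous spaces and homotopy theory of sphere bundles}, arXiv:2601.05857.

\bibitem[KT24]{KT} F. Kassel and N. Tholozan, \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, arXiv:2410.08179.

\bibitem[KSW24]{KSW} M. Kiermaier, K.-U. Schmidt and A. Wassermann, \emph{Designs in finite classical polar spaces}, arXiv:2403.11188.

\bibitem[KY05]{KY} T. Kobayashi and T. Yoshino, \emph{Compact Clifford--Klein forms of symmetric spaces---revisited}, Pure Appl. Math. Q. \textbf{1} (2005), 591--663.

\bibitem[Kul81]{Kul} R. S. Kulkarni, \emph{Proper actions and pseudo-Riemannian space forms}, Adv. in Math. \textbf{40} (1981), 10--51.

\bibitem[LR26]{LR} K. Li and J. M. Riestenberg, \emph{Non-existence of compact quotients of $\mathbf H^{4,2}$}, arXiv:2612.23241.

\bibitem[Tha81]{Thas81} J. A. Thas, \emph{Ovoids and spreads of finite classical polar spaces}, Geom. Dedicata \textbf{10} (1981), 135--143.

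\bibitem[Tha92]{Thas92} J. A. Thas, \emph{Old and new results on spreads and ovoids of finite classical polar spaces}, Ann. Discrete Math. \textbf{52} (1992), 529--544.

\end{thebibliography}

\end{document}
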